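\documentclass[12pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\setC}{\mathcal{C}}
\newcommand{\setI}{\mathcal{I}}
\newcommand{\setS}{\mathcal{S}}
\newcommand{\setU}{\mathcal{U}}
\newcommand{\setV}{\mathcal{V}}
\newcommand{\setX}{\mathcal{X}}
\newcommand{\setY}{\mathcal{Y}}
\newcommand{\setZ}{\mathcal{Z}}

\title{A Short Proof of the Strong Secrecy Capacity of the
Generalized Wiretap Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
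\maketitle

\begin{abstract}
This paper gives a short, self-contained proof of the strong secrecy capacity
of the wiretap channel of Nafea and Yener, in which the wiretapper reads a
subset of the transmitted symbols of her choice and receives the others through
a noisy channel. Achievability is shown with the ordinary random wiretap code.
For each subset, the leakage of this code is at most an average of independent
terms, one per message. Since there are exponentially many messages, the
expected leakage to the worst subset is controlled by the expected value of a
single term. That value and the decoding error probability are both bounded
using one first-moment computation. The proof needs no strong soft-covering
lemma, dual source model, common randomness, typical sets, or conversion from
total variation to mutual information. The converse follows from a telescoping
sum and the fact that changing one tapped position changes the leakage by at
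most a constant.
\end{abstract}

\section{Introduction}\label{sec:intro}
In the wiretap channel of Wyner \cite{Wyner} and of Csisz\'ar and K\"orner
\cite{CK}, the wiretapper listens through a fixed discrete memoryless channel
(DMC). In the wiretap channel II of Ozarow and Wyner \cite{OW}, she instead
selects the symbols she reads. Reference \cite{NY15} added a noisy main channel
to the latter model, and reference \cite{GCP1} determined the resulting secrecy
capacity. Nafea and Yener \cite{NY} then combined the two kinds of wiretapper:
a chosen fraction $\alpha$ of the symbols is read without noise, and the rest
pass through a DMC. The main theorem of \cite{NY} is the strong secrecy
capacity of this model.

The obstacle in proving that theorem is that one code must be secure for
exponentially many subsets. Earlier work meets this obstacle in two main ways.
The first is to sharpen the analysis of a random code until its failure
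probability is doubly exponentially small. Reference \cite{NY} does so for
random binning in a dual key agreement problem, and transfers the result back to
the channel. Reference \cite{GCP1} does so for soft covering, and \cite{GCP2}
extends this to state-dependent channels. In each case a distribution is split
into typical and atypical parts, and a Chernoff bound is applied at the
individual output sequences. A shorter version uses McDiarmid's inequality
for the total variation distance \cite{LCV}. It still requires a bound on the
expected distance, and a conversion from distance to mutual information.

The second way is to randomize the code. Following Ahlswede's elimination
technique \cite{Ahlswede}, one samples a small family of codes, uses one of them
at random, and sends its index in an extra block \cite{HY,GB}. In particular,
Graves and Beemer \cite{GB} apply Hoeffding's inequality to the leakages of
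independently permuted copies of a concatenated wiretap code. Explicit schemes
based on hashing have also been developed \cite{Chou,HMW}.

We show that the ordinary random wiretap code already contains the independence
that these arguments look for. Its leakage is at most the average, over the
messages, of the divergence between the output distribution of a message and a
reference distribution. If the reference does not depend on the codebook, these
divergences are independent, because different messages have independent bins.
An average of $2^{nR_s}$ independent terms, each of size $O(n)$, can be maximized
over $2^n$ subsets at a cost of $O(n^22^{-nR_s})$. All that remains is the
expected divergence for one message and one subset, for which a classical
application of Jensen's inequality suffices \cite{Hayashi,HK}. The averaging step
is closest in spirit to \cite{Ahlswede,HY,GB}. The difference is that the message
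itself serves as the random index, so nothing is added to the code.

For the converse, we compare the wiretapper with one whose subset is random, as
do \cite{GCP1,NY}. We make the comparison through continuity of the leakage in
the subset, an idea used in \cite{GCP2} in the form of a coupling argument. Here
it takes one use of the chain rule and the variance of a binomial variable.

Section \ref{sec:model} fixes the model and Section \ref{sec:main} states the
theorem. Achievability is proved in Section \ref{sec:ach} and the converse in
Section \ref{sec:conv}. Sections \ref{sec:disc} and \ref{sec:concl} contain a
discussion and the conclusion. The two lemmas are proved in the Appendices.

\section{Channel Model and Definitions}\label{sec:model}
All alphabets are finite and logarithms are to base $2$. We write
$[n]=\{1,\dots,n\}$, use bold letters for sequences of length $n$, and denote the
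Kullback--Leibler divergence by $\D(\cdot\|\cdot)$.

The input $\bX\in\setX^n$ produces $\bY\in\setY^n$ through the DMC $p_{Y|X}$ and
$\bV\in\setV^n$ through the DMC $p_{V|X}$. The joint law of the two outputs given
the input plays no role, so we take them to be conditionally independent. For
any $S\subseteq[n]$, define $\bZ_S=(Z_1^S,\dots,Z_n^S)$ by
\begin{align}
Z_i^S=X_i\ \text{ for } i\in S,\qquad Z_i^S=V_i\ \text{ for } i\notin S.
\end{align}
These symbols lie in $\setZ=\setX\cup\setV$. The legitimate receiver sees $\bY$.
The wiretapper sees $\bZ_S$ for a set of her choice from
\begin{align}
\setS=\{S\subseteq[n]:|S|=\mu\}.
\end{align}
Reference \cite{NY} takes $\mu=\alpha n$. We only assume that
$\mu/n\to\alpha\in[0,1]$, which also covers rounding.

A code $\setC$ of length $n$ and rate $R_s\ge0$ has $K=\lceil2^{nR_s}\rceil$
messages, a stochastic encoder from $[K]$ to $\setX^n$, and a decoder that forms
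an estimate $\hat M$ from $\bY$. The message $M$ is uniform on $[K]$. For a given
code, let
\begin{align}
P_e(\setC)=\Prob(\hat M\neq M),\qquad
\Delta(\setC)=\max_{S\in\setS}I(M;\bZ_S).
\end{align}
The rate $R_s$ is achievable with strong secrecy if some sequence of codes
$\setC_n$ of that rate has $P_e(\setC_n)\to0$ and $\Delta(\setC_n)\to0$. The
supremum of these rates is the strong secrecy capacity $\mathsf{C}_s(\alpha)$.

\section{Main Result}\label{sec:main}
\begin{theorem}[Nafea and Yener \cite{NY}]\label{thm:main}
For every $\alpha\in[0,1]$,
\begin{align}\label{eq:main}
\mathsf{C}_s(\alpha)=\max_{U-X-YV}
\big[I(U;Y)-I(U;V)-\alpha I(U;X|V)\big]^+ .
\end{align}
The maximum is over all $p_{UX}$, with $U-X-YV$ a Markov chain, and it is
attained with $|\setU|\le|\setX|$.
\end{theorem}

\begin{remark}
The Markov chain gives $I(U;X|V)=I(U;X)-I(U;V)$. Hence the expression in brackets
equals
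\begin{align}\label{eq:F}
F(p_{UX})=I(U;Y)-\alpha I(U;X)-(1-\alpha)I(U;V).
\end{align}
Let $F^*$ be the supremum of $F$ over all finite $\setU$ and all $p_{UX}$. A
constant $U$ gives $F=0$, so $F^*\ge0$. The theorem therefore says that
$\mathsf{C}_s(\alpha)=F^*$ and that $F^*$ is attained with $|\setU|\le|\setX|$.
\end{remark}

\begin{remark}
Taking $\alpha=0$ in \eqref{eq:F} gives the capacity formula of \cite{CK}, and
taking $V$ constant gives that of \cite{GCP1}. Neither coding theorem is assumed
below.
\end{remark}

\section{Achievability}\label{sec:ach}
We bound the expectations of $P_e$ and $\Delta$ over a random code. The first
lemma handles the receiver and any one fixed subset. The second lemma passes from
a fixed subset to the worst one.

\subsection{Useful Lemmas}
For a pair $(A,B)$ with distribution $p_{AB}$, define
\begin{align}\label{eq:psi}
r(a,b)=\frac{p_{B|A}(b|a)}{p_B(b)},\qquad
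\psi_{AB}(t)=\log\E\big[r(A,B)^t\big],\quad t\in\mathbb{R},
\end{align}
after removing all symbols of probability zero from the two alphabets. The
expectation is a finite sum over pairs with $r>0$. Thus $\psi_{AB}$ is
differentiable, with
\begin{align}\label{eq:slope}
\psi_{AB}(0)=0,\qquad \psi_{AB}'(0)=I(A;B).
\end{align}
If $(A,B)$ consists of independent pairs $(A_i,B_i)$, then $r$ is a product and
$\psi_{AB}=\sum_i\psi_{A_iB_i}$.

Part (a) of the next lemma is a weak form of the random coding bound
\cite{Gallager}. The expectation bound in part (b) is due to Hayashi
\cite{Hayashi}; see also \cite{HK}.

\begin{lemma}\label{lem:one}
Let $A_1,\dots,A_N$ be independent codewords with distribution $p_A$, and let
$0<\rho\le1$.
\begin{enumerate}
\item[(a)] If a uniformly chosen codeword is sent through $p_{B|A}$, then
maximum likelihood decoding of its index has expected error probability at most
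$N^{\rho}\,2^{\psi_{AB}(-\rho)}$.
\item[(b)] The output distribution $P=\frac1N\sum_{j}p_{B|A}(\cdot|A_j)$
satisfies
\begin{align}\label{eq:one}
\D(P\|p_B)\le\log\frac{1}{\min_a p_A(a)},\qquad
\E\,\D(P\|p_B)\le\frac{2}{\rho}\,N^{-\rho}\,2^{\psi_{AB}(\rho)} .
\end{align}
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
See Appendix \ref{app:one}.
\end{IEEEproof}

The second lemma is an instance of the standard bound on an expected maximum by
moment generating functions \cite[Section 2.5]{BLM}. It assumes nothing about the
dependence between different values of $s$.

\begin{lemma}\label{lem:max}
Let $\setI$ be a finite set and $b>0$. Suppose that, for each $s\in\setI$, the
random variables $D_{1,s},\dots,D_{K,s}$ are independent, lie in $[0,b]$, and have
means at most $\epsilon$. Then
\begin{align}
\E\max_{s\in\setI}\frac1K\sum_{k=1}^K D_{k,s}
\le 2\epsilon+\frac{b\log|\setI|}{K}.
\end{align}
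\end{lemma}
\begin{IEEEproof}
See Appendix \ref{app:max}.
\end{IEEEproof}

\subsection{Proof}
Rate zero is achieved with a single message. Fix $p_{UX}$ and a rate
$0<R_s<F(p_{UX})$. We may assume $p_{\min}=\min_u p_U(u)>0$, and $p_{\min}<1$
since $F(p_{UX})>0$. Choose $\tilde R_s$ with
\begin{align}
\alpha I(U;X)+(1-\alpha)I(U;V)<\tilde R_s<I(U;Y)-R_s .
\end{align}
By \eqref{eq:slope}, we can fix $\rho\in(0,1]$ small enough that
\begin{align}
\beta_1&=-\psi_{UY}(-\rho)-\rho(R_s+\tilde R_s)>0,\\
\beta_2&=\rho\tilde R_s-\alpha\psi_{UX}(\rho)-(1-\alpha)\psi_{UV}(\rho)>0.
\end{align}

\emph{Code:} Let $L=\lceil2^{n\tilde R_s}\rceil$. Draw codewords $\bU(m,l)$,
$m\in[K]$, $l\in[L]$, independently from $p_U^n$. The $L$ codewords with first
index $m$ form bin $m$. To send $m$, the encoder picks $l$ uniformly and passes
$\bU(m,l)$ through the DMC $p_{X|U}$ to obtain $\bX$. The receiver decodes $(m,l)$
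by maximum likelihood and outputs the first index. Call this random code $\setC$.

\emph{Reliability:} Apply Lemma \ref{lem:one}(a) to $p_{UY}^n$ with
$N=KL\le4\cdot2^{n(R_s+\tilde R_s)}$. This gives
\begin{align}\label{eq:rel}
\E\,P_e(\setC)\le(KL)^{\rho}\,2^{n\psi_{UY}(-\rho)}\le4\cdot2^{-n\beta_1}.
\end{align}

\emph{Secrecy:} For $S\in\setS$, the channel from the codeword to the wiretapper
is
\begin{align}
p_S(\bz|\bu)=\prod_{i\in S}p_{X|U}(z_i|u_i)\prod_{i\notin S}p_{V|U}(z_i|u_i).
\end{align}
Let $q_S$ be its output distribution for the input distribution $p_U^n$, and
define
\begin{align}
P_{m,S}=\frac1L\sum_{l=1}^L p_S\big(\cdot\,|\,\bU(m,l)\big),\qquad
D_{m,S}=\D(P_{m,S}\|q_S).
\end{align}
For each realization of the code, $P_{m,S}$ is the distribution of $\bZ_S$ given
$M=m$. Writing $P_{\bZ_S}=\frac1K\sum_m P_{m,S}$, we have
\begin{align}\label{eq:avg}
I(M;\bZ_S)=\frac1K\sum_{m=1}^K D_{m,S}-\D(P_{\bZ_S}\|q_S)
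\le\frac1K\sum_{m=1}^K D_{m,S}.
\end{align}
Now $q_S$ is not random, so $D_{m,S}$ depends on bin $m$ alone. \emph{For each
$S$, the variables $D_{1,S},\dots,D_{K,S}$ are therefore independent.}

The distribution $p_U^n(\bu)p_S(\bz|\bu)$ is a product of $\mu$ copies of $p_{UX}$
and $n-\mu$ copies of $p_{UV}$. Applied to it with $N=L$, Lemma \ref{lem:one}(b)
shows that $0\le D_{m,S}\le b$, where $b=n\log(1/p_{\min})$, and that
\begin{align}\label{eq:eps}
\E\,D_{m,S}\le\epsilon_n,\qquad
\epsilon_n=\frac2\rho\,L^{-\rho}\,
2^{\mu\psi_{UX}(\rho)+(n-\mu)\psi_{UV}(\rho)}\le2^{-n\beta_2+o(n)}.
\end{align}
Since $|\setS|\le2^n$, inequality \eqref{eq:avg} and Lemma \ref{lem:max} give
\begin{align}\label{eq:sec}
\E\,\Delta(\setC)\le2\epsilon_n+n^2\,2^{-nR_s}\log\frac1{p_{\min}}.
\end{align}

By \eqref{eq:rel} and \eqref{eq:sec}, $\E[P_e(\setC)+\Delta(\setC)]\to0$. For each
$n$, select a realization for which the sum is at most its mean. These codes
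achieve $R_s$, and hence $\mathsf{C}_s(\alpha)\ge F^*$.

\emph{Cardinality:} This is the usual convexity argument. Let $g(q)$ be the value
of $H(Y)-\alpha H(X)-(1-\alpha)H(V)$ when $X$ has distribution $q$. Then
\begin{align}
F(p_{UX})=g(p_X)-\sum_u p_U(u)\,g\big(p_{X|U}(\cdot|u)\big).
\end{align}
Keep $p_{X|U}$ and $p_X$ fixed, and let $p_U$ range over the nonnegative solutions
of the $|\setX|$ equations $\sum_u p_U(u)p_{X|U}(x|u)=p_X(x)$. Every solution sums
to one, so the solutions form a polytope, on which $F$ is affine. Its maximum
there is reached at a vertex, and a vertex has at most $|\setX|$ nonzero
coordinates. Thus $F^*$ is unchanged by the restriction $|\setU|\le|\setX|$, and it
is then attained by continuity and compactness.

\section{Converse}\label{sec:conv}
Fix a code of rate $R_s$, with error probability $P_e$ and leakage $\Delta$. Let
$\Phi_1,\dots,\Phi_n$ be independent Bernoulli$(\alpha)$ variables, independent of
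$(M,\bX,\bY,\bV)$. Put $T=\{i:\Phi_i=1\}$ and $\tilde Z_i=(\Phi_i,Z_i^T)$. Thus
$\tilde\bZ$ is the observation of a wiretapper who is given the random subset $T$.

We first bound what this wiretapper learns. Any set $t\subseteq[n]$ can be turned
into some $S\in\setS$ by adding or deleting $d=\big||t|-\mu\big|$ elements. The
sequence $\bZ_t$ is then determined by $\bZ_S$ and $d$ further symbols from
$\setZ$. By the chain rule, $I(M;\bZ_t)\le\Delta+d\log|\setZ|$. The binomial
variable $|T|$ has mean $\alpha n$ and variance at most $n$, so
\begin{align}\label{eq:random}
I(M;\tilde\bZ)=\sum_t\Prob(T=t)\,I(M;\bZ_t)
\le\Delta+\big(\sqrt n+|\mu-\alpha n|\big)\log|\setZ|.
\end{align}

Next we use the telescoping form of the Csisz\'ar--K\"orner argument \cite{CK}.
Define
\begin{align}
W_i=(\tilde Z_1,\dots,\tilde Z_{i-1},Y_{i+1},\dots,Y_n).
\end{align}
For $i<n$, the pairs $(W_i,\tilde Z_i)$ and $(W_{i+1},Y_{i+1})$ consist of the same
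variables. Therefore
\begin{align}
I(M;\bY)-I(M;\tilde\bZ)
&=\sum_{i=1}^n\big[I(M;W_i,Y_i)-I(M;W_i,\tilde Z_i)\big]\\
&=\sum_{i=1}^n\big[I(M;Y_i|W_i)-I(M;\tilde Z_i|W_i)\big]\\
&=\sum_{i=1}^n\big[I(M;Y_i|W_i)-\alpha I(M;X_i|W_i)
-(1-\alpha)I(M;V_i|W_i)\big]\label{eq:split}\\
&\le nF^*.\label{eq:single}
\end{align}
Equation \eqref{eq:split} holds because $\Phi_i$ is independent of
$(M,W_i,X_i,V_i)$. For \eqref{eq:single}, the channels are memoryless, so given
$(M,W_i,X_i)$ the pair $(Y_i,V_i)$ has distribution $p_{YV|X}(\cdot|X_i)$. The
$i$th term of \eqref{eq:split} is thus the average over $w$ of
$F(p_{MX_i|W_i=w})$, with $M$ in the role of $U$, and is at most $F^*$.

Fano's inequality, \eqref{eq:random} and \eqref{eq:single} now yield
\begin{align}\label{eq:conv}
(1-P_e)\,nR_s\le1+I(M;\bY)
\le1+nF^*+\Delta+\big(\sqrt n+|\mu-\alpha n|\big)\log|\setZ|.
\end{align}
If $R_s$ is achievable, we divide by $n$ and let $n\to\infty$ to obtain
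$R_s\le F^*$. Together with Section \ref{sec:ach}, this proves Theorem
\ref{thm:main}.

\section{Discussion}\label{sec:disc}
The bounds \eqref{eq:rel} and \eqref{eq:sec} show that the error probability and
the leakage decay exponentially. The converse uses only $\Delta=o(n)$, so the weak
secrecy capacity is also $F^*$.

The secrecy argument averages over a uniform message, whereas the strong
soft-covering lemmas of \cite{GCP1,GCP2} protect every message. This stronger
property follows from the same two lemmas. Give each bin $n^3$ groups of $L$
codewords. By convexity of the divergence, $D_{m,S}$ is at most the average of the
$n^3$ divergences of its groups. These are independent, lie in $[0,b]$, and have
means at most $\epsilon_n$. Lemma \ref{lem:max} with $\setI=[K]\times\setS$ gives
\begin{align}
\E\max_{m,S}D_{m,S}\le2\epsilon_n+\frac{b\,(n+\log K)}{n^3}\longrightarrow0,
\end{align}
while the bound \eqref{eq:rel} grows by a factor of at most $n^3$. The identity in
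\eqref{eq:avg} holds with any weights on the messages, so
$I(M;\bZ_S)\le\max_m D_{m,S}$ for every message distribution. Hence $F^*$ is also
the capacity under semantic security. General results on the equality of the two
capacities are given in \cite{BCCG}.

\section{Conclusion}\label{sec:concl}
We have reproved the capacity theorem of \cite{NY} from elementary inequalities.
The wiretapper's freedom to choose a subset adds a single term, of order
$n^22^{-nR_s}$, to the usual analysis of a random wiretap code. That term depends
on her choices only through the logarithm of their number, which suggests trying
the same averaging in multi-terminal versions of the model.

\appendices
\section{Proof of Lemma \ref{lem:one}}\label{app:one}
Let $J$ be uniform on $[N]$ and independent of the codewords, and let $B$ be the
channel output for the input $A_J$. Put
\begin{align}
G=r(A_J,B),\qquad G'=\sum_{j\neq J}r(A_j,B).
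\end{align}
The pair $(A_J,B)$ has distribution $p_{AB}$, so $G>0$ with probability one and
$\E[G^t]=2^{\psi_{AB}(t)}$. Given $(J,A_J,B)$, each of the other codewords still
has distribution $p_A$. Since $\sum_a p_A(a)r(a,b)=1$ for every $b$, we get
\begin{align}\label{eq:moment}
\E[G'\,|\,G]=N-1\le N .
\end{align}

(a) A decoding error requires $r(A_j,B)\ge G$ for some $j\ne J$, and hence
$G'\ge G$. By Markov's inequality and \eqref{eq:moment},
\begin{align}
\Prob(G'\ge G)\le\E\min\{1,N/G\}\le\E\big[(N/G)^{\rho}\big]
=N^{\rho}\,2^{\psi_{AB}(-\rho)}.
\end{align}

(b) The ratio $P(b)/p_B(b)$ is the average of the numbers
$r(A_j,b)=p_{A|B}(A_j|b)/p_A(A_j)$. Each of them is at most $1/\min_a p_A(a)$,
which proves the first bound. Given the codewords, $B$ has distribution $P$, and
$P(B)/p_B(B)=(G+G')/N$. By Jensen's inequality conditioned on $G$, and
\eqref{eq:moment},
\begin{align}
\E\,\D(P\|p_B)=\E\log\frac{G+G'}{N}\le\E\log\Big(1+\frac GN\Big)
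\le\frac2\rho\,\E\big[(G/N)^{\rho}\big]
=\frac2\rho\,N^{-\rho}\,2^{\psi_{AB}(\rho)}.
\end{align}
The last inequality uses $(1+x)^\rho\le1+x^\rho$ and $\log(1+x)\le2x$, both valid
for $x\ge0$.

\section{Proof of Lemma \ref{lem:max}}\label{app:max}
Let $\Gamma=\max_s\sum_k D_{k,s}/b$. By Jensen's inequality, independence, and the
bound $2^x\le1+x$ on $[0,1]$,
\begin{align}
2^{\E\Gamma}\le\E\,2^{\Gamma}
\le\sum_{s\in\setI}\prod_{k=1}^K\E\,2^{D_{k,s}/b}
\le|\setI|\Big(1+\frac\epsilon b\Big)^K .
\end{align}
Taking logarithms gives $\E\Gamma\le\log|\setI|+2K\epsilon/b$. Multiplying by $b/K$
proves the lemma.

\begin{thebibliography}{99}
\bibitem{Wyner} A. D. Wyner, ``The wire-tap channel,'' \emph{Bell Syst. Tech.
J.}, vol. 54, no. 8, pp. 1355--1387, 1975.

\bibitem{CK} I. Csisz\'ar and J. K\"orner, ``Broadcast channels with confidential
messages,'' \emph{IEEE Trans. Inf. Theory}, vol. 24, no. 3, pp. 339--348, 1978.

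\bibitem{OW} L. H. Ozarow and A. D. Wyner, ``Wire-tap channel II,'' \emph{AT\&T
Bell Lab. Tech. J.}, vol. 63, no. 10, pp. 2135--2157, 1984.

\bibitem{NY15} M. Nafea and A. Yener, ``Wiretap channel II with a noisy main
channel,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2015.

\bibitem{GCP1} Z. Goldfeld, P. Cuff, and H. H. Permuter, ``Semantic-security
capacity for wiretap channels of type II,'' \emph{IEEE Trans. Inf. Theory},
vol. 62, no. 7, pp. 3863--3879, 2016.

\bibitem{NY} M. Nafea and A. Yener, ``A new wiretap channel model and its strong
secrecy capacity,'' arXiv:1701.07007, 2017.

\bibitem{GCP2} Z. Goldfeld, P. Cuff, and H. H. Permuter, ``Arbitrarily varying
wiretap channels with type constrained states,'' arXiv:1601.03660, 2016.

\bibitem{LCV} J. Liu, P. Cuff, and S. Verd\'u, ``$E_\gamma$-resolvability,''
arXiv:1511.07829, 2015.

\bibitem{Ahlswede} R. Ahlswede, ``Elimination of correlation in random codes for
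arbitrarily varying channels,'' \emph{Z. Wahrscheinlichkeitstheorie verw.
Gebiete}, vol. 44, pp. 159--175, 1978.

\bibitem{HY} X. He and A. Yener, ``MIMO wiretap channels with arbitrarily varying
eavesdropper channel states,'' arXiv:1007.4801, 2010.

\bibitem{GB} E. Graves and A. Beemer, ``Modular design to transform codes for the
wiretap channel of type I into codes for the wiretap channel of type II,''
arXiv:1901.06377, 2019.

\bibitem{Chou} R. A. Chou, ``Explicit wiretap channel codes via source coding,
universal hashing, and distribution approximation, when the channels' statistics
are uncertain,'' arXiv:2002.01924, 2020.

\bibitem{HMW} E. H\"anggi, I. M\'endez Veiga, and L. Wang, ``Security for
adversarial wiretap channels,'' arXiv:2404.01760, 2024.

\bibitem{Hayashi} M. Hayashi, ``General nonasymptotic and asymptotic formulas in
channel resolvability and identification capacity and their application to the
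wiretap channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 52, no. 4,
pp. 1562--1575, 2006.

\bibitem{HK} J. Hou and G. Kramer, ``Informational divergence approximations to
product distributions,'' arXiv:1302.0215, 2013.

\bibitem{Gallager} R. G. Gallager, ``A simple derivation of the coding theorem
and some applications,'' \emph{IEEE Trans. Inf. Theory}, vol. 11, no. 1,
pp. 3--18, 1965.

\bibitem{BLM} S. Boucheron, G. Lugosi, and P. Massart, \emph{Concentration
Inequalities: A Nonasymptotic Theory of Independence}. Oxford University Press,
2013.

\bibitem{BCCG} H. Boche, N. Cai, Y. Chen, and M. Geitz, ``Cryptographic and
information-theoretic security capacities for general arbitrarily varying wiretap
channels,'' arXiv:2605.06751, 2026.
\end{thebibliography}

\end{document}
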